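\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\textbf{ON THE DYNAMICS OF JOURNAL BEARINGS\\
WITH MASS-CONSERVING CAVITATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a rigid shaft which turns inside a lubricated bearing of
finite length. The film obeys the Elrod--Adams free boundary problem and the
shaft obeys Newton's law, so that the gap is one of the unknowns. The
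available well-posedness theory concerns a prescribed gap. We prove that the
coupled system has a unique weak solution up to the first contact, and that
this solution is a locally Lipschitz function of the data. Then we show
that, if the bearing is initially wet, contact can only occur on its edges.
In particular, the solution is global when the shaft is aligned, for every
locally bounded load. If the supply pressure is positive, this is true even
for a dry start. By contrast, a shaft which is free to tilt can hit an edge
in finite time. Finally, for an unloaded plain bearing, we prove that the gap
closes in infinite time for data arbitrarily close to the centered
equilibrium, at a rate not faster than $t^{-2}$.
\end{abstract}

\section{Introduction}

A dynamically loaded journal bearing is commonly described, in dimensionless
form, by the system (see, e.g., \cite{AJB,EA})
\begin{align}
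&(\theta h)_t+U\partial_1(\theta h)=\dv(h^3\nabla p),\label{s1}\\
&p\ge0,\qquad 0\le\theta\le1,\qquad (1-\theta)p=0,\label{s2}\\
&h(x,t)=b(x)-q(t)\cdot n(x),\label{s3}\\
&M\ddot q=f(t,q,\dot q)-\int_\Omega p\,n\,dx,\label{s4}
\end{align}
on the cylinder $\Omega=\T\times(0,\ell)$, where $\T=\R/2\pi\mathbb Z$. The
variables $x_1$ and $x_2$ are the angular and the axial coordinates. The
unknowns are the pressure $p$, the fraction $\theta$ of the gap $h$ which is
filled with oil, and the position $q\in\R^N$ of the shaft. The constant $U$
is the mean sliding speed of the two surfaces, $b$ is the clearance of the
centered shaft, $n$ describes the admissible displacements, $M$ is the mass
matrix and $f$ is the load. Relations \eqref{s1}--\eqref{s2} form the
Elrod--Adams model. They express that the film cannot sustain tension and
that the oil is conserved when the film breaks.

If $h$ is given, then \eqref{s1}--\eqref{s2} is a classical free boundary
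problem. We refer to \cite{AC} for the stationary case, to \cite{AO} for the
evolution case and to \cite{BV} for a survey. Much less is known when $h$ is
determined by the load. Equilibrium positions for the Elrod--Adams model with
one degree of freedom were obtained in \cite{CJT}. The motion of a slider and
the lack of contact were studied in \cite{CT}, where cavitation is described
by the Reynolds variational inequality. That model does not conserve the oil.
Its pressure depends only on the present position and velocity, so that
Newton's law is an ordinary differential equation. System
\eqref{s1}--\eqref{s4} has been solved numerically (see \cite{AJB}), but we
know of no existence or uniqueness theorem for it.

There are two difficulties. First, the pressure is not a continuous function
of $\theta$. For instance, if oil is supplied at ambient pressure, then $p$
vanishes as long as $\theta<1$ everywhere, however close to $1$ it may be.
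Second, the known arguments against contact in a viscous fluid (cf.
\cite{H}) rely on the resistance of a \emph{filled} gap. Here the shaft may
push the oil away and then come back to the same place.

In this paper we prove that \eqref{s1}--\eqref{s4} is well posed up to
contact (Theorem \ref{wp}) and we determine where contact can take place. It
cannot occur in the interior of a wet region (Theorem \ref{nocontact}).
Hence an aligned shaft never touches the bearing (Theorem \ref{global}). A
misaligned one can do so, at an edge (Theorem \ref{edge}). We also give a
nonlinear version of the oil-induced instability first reported in \cite{NT}
(Theorem \ref{whirl}).

For uniqueness we use the monotonicity of nonlinear diffusion in $H^{-1}$
(see \cite{B}, and \cite{D} for time-dependent norms). A dual norm estimate
was combined with a reformulation of the coupling force in \cite{FGG}, for a
diffuse interface model. In our case the difference of two forces is written
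as a time derivative plus lower order terms. Thus the \emph{impulse} turns
out to be a Lipschitz function of the data, although the force is not. To
exclude contact we use the thin film entropy of Bernis and Friedman
\cite{BF}, which was employed for a beam over a viscous fluid in \cite{GH}.
We apply it to the thickness $\theta h$ of the oil, and we control its
production through a virial identity for the shaft.

The bearing is fed by a circumferential groove at a constant pressure $p_s$.
Accordingly, the system is completed by
\begin{align}
&p=0\ \text{ on }\{x_2=0\},\qquad p=p_s\ \text{ on }\{x_2=\ell\},\label{s5}\\
&\theta(0)=\theta_0,\qquad q(0)=q_0,\qquad \dot q(0)=v_0.\label{s6}
\end{align}

Section \ref{sec2} contains the assumptions and two inequalities for a given
gap. Well-posedness is proven in Section \ref{sec3}, and contact is analyzed
in Section \ref{sec4}. Section \ref{sec5} deals with the unloaded plain
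bearing for large times.

\section{Functional setting and preliminary results}\label{sec2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm
of $H:=L^2(\Omega)$. The space $V:=H^1_0(\Omega)$ carries the norm
$\|\nabla\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the pairing between $V'$
and $V$. We put
\begin{equation*}
D_t:=\partial_t+U\partial_1,\qquad \bar p:=p_sx_2/\ell,\qquad
h_q:=b-q\cdot n,\qquad d(q):=\min_{\overline\Omega}h_q,
\end{equation*}
and $\cO:=\{q\in\R^N:d(q)>0\}$. Our hypotheses read as follows.

\begin{description}
\item[(H1)] $b\in W^{1,\infty}(\Omega)$, $n\in W^{1,\infty}(\Omega)^N$,
$b_0:=\min b>0$, and $\cO$ is bounded.
\item[(H2)] $U\in\R$, $p_s\ge0$, and $M$ is symmetric and positive definite.
The load $f(t,q,v)$ is measurable in $t$ and Lipschitz in $(q,v)$, uniformly
in $t$. Moreover, $f(\cdot,0,0)$ is bounded on bounded intervals.
\item[(H3)] $b$ and $n$ are of class $W^{2,\infty}$. For every
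$q\in\partial\cO$, each connected component of
$\{x\in\overline\Omega:h_q(x)>0\}$ meets $\partial\Omega$.
\end{description}

\begin{rem}\label{examples}
Let $e:=(\cos x_1,\sin x_1)$. We say that the shaft is \emph{aligned} if
$N=2$, $n=e$ and $b=b(x_1)$. The bearing is \emph{plain} if, in addition,
$b=1$. The \emph{misaligned} shaft corresponds to
$q=(q^0,q^\ell)\in\R^2\times\R^2$ and
\begin{equation}\label{mis}
h_q=1-\big((1-x_2/\ell)q^0+(x_2/\ell)q^\ell\big)\cdot e .
\end{equation}
The second part of (H3) says that the shaft cannot seal off a pocket of oil.
It holds whenever $h_q$ is convex in $x_2$, hence in all the cases above. It
also holds whenever $h_q$ has finitely many zeros for each
$q\in\partial\cO$. Hypothesis (H3) is not needed before Section \ref{sec4}.
\end{rem}

We shall work with the oil thickness $s:=\theta h$. By a \emph{gap} on $[0,T]$
we mean any positive Lipschitz function on $\overline\Omega\times[0,T]$.

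\begin{defn}
Let $h$ be a gap and let $0\le s_0\le h(0)$. A pair $[s,p]$ is a film for $h$
with datum $s_0$ if
\begin{align*}
&s\in L^\infty(\Omega\times(0,T))\cap H^1(0,T;V'),\qquad
p-\bar p\in L^2(0,T;V),\qquad s(0)=s_0,\\
&0\le s\le h,\qquad p\ge0,\qquad (h-s)p=0\qquad\text{a.e. in }\Omega\times(0,T),\\
&D_ts=\dv(h^3\nabla p)\qquad\text{in }V',\text{ a.e. in }(0,T).
\end{align*}
A triplet $[s,p,q]$ is a weak solution to \eqref{s1}--\eqref{s6} on $[0,T]$
if $q\in H^2(0,T)^N$, $q([0,T])\subset\cO$, $q(0)=q_0$, $\dot q(0)=v_0$, the
pair $[s,p]$ is a film for the gap \eqref{s3} with datum $\theta_0h_{q_0}$,
and \eqref{s4} holds a.e.
\end{defn}

For any film, $s$ is weakly continuous with values in $H$, so that
$0\le s(t)\le h(t)$ for every $t$. The change of variables
$x_1\mapsto x_1-Ut$ transforms gaps into gaps and $D_t$ into $\partial_t$. It
preserves $\bar p$ and the norms of $V$, $H$ and $V'$. We call it the
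\emph{rotating frame}. Thanks to it we can take $U=0$ whenever the gap is
given.

The existence of a film is obtained by a standard penalization. We give the
proof because we need the two inequalities below.

\begin{prop}\label{exist}
Let $h$ be a gap and let $0\le s_0\le h(0)$. There is a film such that, for all
$t\in[0,T]$,
\begin{equation}\label{E}
\int_0^t\big(h^3\nabla p,\nabla(p-\bar p)\big)+\int_0^t(p,D_th)\le(s(t)-s_0,\bar p).
\end{equation}
Moreover, let $G\in C^2([0,\infty))$ be convex, let
$0\le\zeta_0\in C^1_c(\Omega)$ and set $\zeta(x,t):=\zeta_0(x_1-Ut,x_2)$. Then
\begin{equation}\label{S}
\big(\zeta(t),G(s(t))\big)\le\big(\zeta_0,G(s_0)\big)
-\int_0^t\big(h^3\nabla p,\nabla(\zeta G'(h))\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} We take $U=0$. For $\eps\in(0,1)$, let $\beta(r):=\eps(r-1)$ if
$r\le1$ and $\beta(r):=(r-1)/\eps$ if $r\ge1$. Consider the problem
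\begin{equation}\label{pen}
\partial_ts_\eps=\dv(h^3\nabla p_\eps),\qquad p_\eps=\beta(\theta_\eps),\qquad
\theta_\eps=s_\eps/h,\qquad s_\eps(0)=s_0,
\end{equation}
with $s_\eps-h(1+\eps\bar p)\in L^2(0,T;V)\cap H^1(0,T;V')$. We have
\begin{equation*}
h^3\nabla p_\eps=\beta'(\theta_\eps)\big(h^2\nabla s_\eps-hs_\eps\nabla h\big),
\qquad \eps\le\beta'\le1/\eps .
\end{equation*}
Hence, for fixed $\eps$, the Galerkin approximations are bounded in the above
class, and they are compact in $L^2(0,T;H)$ by the Aubin--Lions lemma. This
identifies the weak limit of $\nabla\beta(\theta_\eps)$ and yields a solution.
Note that $p_\eps-\bar p\in L^2(0,T;V)$. Testing \eqref{pen} by the negative
part of $s_\eps$ and using Gronwall's lemma, we find $s_\eps\ge0$.

\emph{Step 2.} Set
$B_\eps:=\int_1^{\theta_\eps}\beta=\frac12(\theta_\eps-1)p_\eps$. Then
\begin{equation}\label{Beps}
\theta_\eps p_\eps-B_\eps=p_\eps+B_\eps,\qquad
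\tfrac12\big((\theta_\eps-1)^+\big)^2\le B_\eps\le\tfrac\eps2(1+p_\eps^2).
\end{equation}
We test \eqref{pen} by $p_\eps-\bar p$. The chain rule, which is justified by
mollification in time, gives
\begin{equation}\label{Eeps}
\frac d{dt}\int_\Omega(hB_\eps-s_\eps\bar p)
+\big(h^3\nabla p_\eps,\nabla(p_\eps-\bar p)\big)+(h_t,p_\eps+B_\eps)=0 .
\end{equation}
Here $B_\eps(0)\le\eps/2$ and $s_\eps\bar p\le\frac12hB_\eps+C$. By the
inequalities of Poincar\'e and Gronwall, $p_\eps$ is bounded in
$L^2(0,T;H^1(\Omega))$ and $s_\eps$ is bounded in
$L^\infty(0,T;H)\cap H^1(0,T;V')$, uniformly in $\eps$. Along a subsequence,
$p_\eps$ converges weakly to some $p$, and $s_\eps\to s$ in $C([0,T];V')$.
Also, $s_\eps(t)\rightharpoonup s(t)$ in $H$ for all $t$.

From $p_\eps\ge-\eps$ and $(\theta_\eps-1)^+=\eps p_\eps^+$ we get $p\ge0$ and
$0\le s\le h$. By \eqref{Beps}, $B_\eps\to0$ in $L^1$. The products
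$(s_\eps-h)p_\eps=2hB_\eps$ converge to $(s-h)p$ as distributions, whence
$(s-h)p=0$. Thus $[s,p]$ is a film, and \eqref{E} follows from \eqref{Eeps} by
lower semicontinuity.

\emph{Step 3.} Only the values of $G$ on $[0,\max h]$ enter \eqref{S}, so we
can suppose that $G''$ has compact support. Testing \eqref{pen} by
$\zeta G'(s_\eps)$ we obtain
\begin{equation}\label{Seps}
\big(\zeta,G(s_\eps(t))\big)
+\int_0^t\!\!\int_\Omega\zeta G''(s_\eps)h^4\nabla p_\eps\cdot\nabla\theta_\eps
=\big(\zeta,G(s_0)\big)-\int_0^t\big(h^3\nabla p_\eps,X(\theta_\eps)\big),
\end{equation}
where $X(r):=G'(rh)\nabla\zeta+\zeta rG''(rh)\nabla h$. This field is bounded,
it is continuous in $r\ge0$, and it vanishes outside the support of $\zeta$.

The second integrand in \eqref{Seps} is nonnegative, and
$\nabla p_\eps\cdot\nabla\theta_\eps=|\nabla p_\eps|^2/\eps$ on
$\{\theta_\eps<1\}$. Let us first choose $G''=1$ on $[0,\max h]$. Since $\zeta$
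is arbitrary, we infer that $\nabla p_\eps^-\to0$ in
$L^2(0,T;L^2_{loc}(\Omega))$. For a general $G$ we therefore have, in $L^1$,
\begin{equation*}
\nabla p_\eps\cdot\big(X(\theta_\eps)-X(1)\big)
=\nabla p_\eps^+\cdot\big(X(1+\eps p_\eps^+)-X(1)\big)
-\nabla p_\eps^-\cdot\big(X(\theta_\eps)-X(1)\big)\to0 .
\end{equation*}
As $X(1)=\nabla(\zeta G'(h))$ and $G$ is convex, \eqref{Seps} yields \eqref{S}
in the limit.
\end{proof}

\section{Existence and uniqueness of weak solutions}\label{sec3}

We first estimate how the film and its impulse depend on the gap. The coupled
problem is then solved by a contraction argument.

\subsection{Dependence on the gap}

\begin{prop}\label{stab}
Assume (H1). For $i=1,2$, let $[s_i,p_i]$ be a film for a gap $h_i$ on $[0,T]$,
with $h_i\ge\delta$ and
$\|h_i\|_{W^{1,\infty}(\Omega\times(0,T))}\le1/\delta$. Set
\begin{equation*}
g_i:=h_i-s_i,\qquad g:=g_1-g_2,\qquad
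R:=\|D_t(h_1-h_2)\|+\|h_1-h_2\|_{L^\infty(\Omega)}\|\nabla p_2\| .
\end{equation*}
Then, for all $t\in[0,T]$,
\begin{equation}\label{stabest}
\|g(t)\|_{V'}+\Big|\int_0^t(p_1-p_2,n)\Big|\le C\Big(\|g(0)\|_{V'}+\int_0^tR\Big),
\end{equation}
where $C$ depends only on $\delta$, $\ell$, $U$, $n$ and an upper bound for $T$.
\end{prop}

\begin{proof}
We use the rotating frame, in which $n$ is a Lipschitz function of $(x,t)$.
Put $a:=h_1^3$ and $A(t):=-\dv(a(t)\nabla\,\cdot\,):V\to V'$. The maps
$t\mapsto A(t)^{\pm1}$ are bounded and Lipschitz in the operator norm. The
difference $p:=p_1-p_2$ belongs to $L^2(0,T;V)$ and satisfies
\begin{equation}\label{diff}
g_t=Ap+r,\qquad r:=(h_1-h_2)_t-\dv\big((h_1^3-h_2^3)\nabla p_2\big),\qquad
\|r\|_{V'}\le CR .
\end{equation}
Let $z:=A^{-1}g\in H^1(0,T;V)$. The function
$y:=\langle g,z\rangle=(a\nabla z,\nabla z)$ is comparable with
$\|g\|_{V'}^2$. Differentiating $Az=g$ and using \eqref{diff}, we find
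\begin{equation*}
y'=2\langle g_t,z\rangle-(a_t\nabla z,\nabla z)
=2(g,p)+2\langle r,z\rangle-(a_t\nabla z,\nabla z).
\end{equation*}
Since $g_ip_i=0$, we have $(g,p)=-(g_1,p_2)-(g_2,p_1)\le0$. Hence
$y'\le Cy+CR\sqrt y$. We apply Gronwall's lemma to $\sqrt{y+\kappa}$ and let
$\kappa\to0$. This gives the bound for $\|g(t)\|_{V'}$.

Next, $w:=A^{-1}n$ is bounded in $W^{1,\infty}(0,T;V^N)$, and \eqref{diff}
entails
\begin{equation*}
(p,n)=\langle Ap,w\rangle
=\frac d{dt}\langle g,w\rangle-\langle g,w_t\rangle-\langle r,w\rangle .
\end{equation*}
An integration in time and the bound for $g$ complete the proof.
\end{proof}

Taking $h_1=h_2$ we see that the film is unique. Consequently, \emph{every}
film satisfies \eqref{E} and \eqref{S}, and the initial time in these
inequalities can be replaced by any $\tau\le t$.

\subsection{The coupled problem}

Along a weak solution we shall use the quantities
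\begin{equation*}
K:=\tfrac12M\dot q\cdot\dot q,\qquad
\cD:=\int_\Omega h^3|\nabla p|^2,\qquad P:=\int_\Omega p .
\end{equation*}

\begin{thm}\label{wp}
Assume (H1)--(H2). Let $q_0\in\cO$, $v_0\in\R^N$ and $0\le\theta_0\le1$. Then
\eqref{s1}--\eqref{s6} has a unique weak solution on a maximal interval
$[0,T_*)$. If $T_*<\infty$, then $\liminf_{t\to T_*}d(q(t))=0$. For any two
weak solutions on $[0,T]$, the function
\begin{equation*}
Z:=|q_1-q_2|+|\dot q_1-\dot q_2|+\|s_1-s_2\|_{V'}
\end{equation*}
satisfies $Z(t)\le CZ(0)$ on $[0,T]$. The constant $C$ depends on the solutions
only through a lower bound for $d(q_i)$ and an upper bound for $|\dot q_i|$.
\end{thm}

\begin{proof}
\emph{Step 1.} Under the stated bounds, \eqref{E} controls the norm of $p_i$ in
$L^2(0,T;H^1(\Omega))$. In Proposition \ref{stab} we have
$R\le C(1+\|\nabla p_2\|)Z$ and $\|g+s_1-s_2\|_{V'}\le C|q_1-q_2|$. We integrate
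the difference of the two equations \eqref{s4} and use \eqref{stabest}. The
result is
\begin{equation*}
Z(t)\le CZ(0)+C\int_0^t(1+\|\nabla p_2\|)Z .
\end{equation*}
Gronwall's lemma gives the Lipschitz estimate and uniqueness.

\emph{Step 2.} Let $\mathcal X$ be the set of all $q\in C^1([0,T])^N$ such that
$q(0)=q_0$ and $|\dot q-v_0|\le1$, with the complete metric
$\max|\dot q_1-\dot q_2|$. If $T\le1$ is small, then $d(q(t))\ge d(q_0)/2$ for
all $q\in\mathcal X$. Given $q\in\mathcal X$, let $[s,p]$ be the corresponding
film and define $\tilde q$ by
\begin{equation*}
M\tilde q''=f(t,q,\dot q)-(p,n),\qquad \tilde q(0)=q_0,\qquad\tilde q'(0)=v_0 .
\end{equation*}
By \eqref{E}, $p$ is bounded in $L^2(0,T;H^1(\Omega))$ independently of $q$,
$\theta_0$ and $T$. Thus $|\tilde q'-v_0|\le C\sqrt T$. Furthermore,
\eqref{stabest} with $g(0)=0$ shows that $q\mapsto\tilde q$ has Lipschitz
constant at most $C\sqrt T$. For small $T$ we get a fixed point, that is, a
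weak solution. If the initial time stays in a bounded interval, the length $T$
depends on the data only through $d(q_0)$ and $|v_0|$. Local solutions can be
glued together, and this defines $T_*$.

\emph{Step 3.} By \eqref{s3} and \eqref{s4} we have
$(p,D_th)=K'-f\cdot\dot q+U(p,\partial_1h)$. Since $\cO$ is bounded, so are $h$
and $\nabla h$. Therefore \eqref{E} implies, for any $T>0$,
\begin{equation}\label{EE}
K(t)+\frac12\int_0^t\cD\le K(0)+C+C\int_0^t(K+P),\qquad t<\min\{T,T_*\},
\end{equation}
where $C$ depends on $T$ but not on the solution. Suppose that $T_*<\infty$ and
that $d(q)\ge\delta>0$ on $[0,T_*)$. Then $P\le C_\delta(1+\cD^{1/2})$, and
\eqref{EE} shows that $K$ is bounded. By Step 2 the solution extends beyond
$T_*$, which is absurd.
\end{proof}

\section{Contact between the shaft and the bearing}\label{sec4}

\subsection{Absence of interior contact}

We need estimates which do not deteriorate as $d(q)\to0$. The dissipation
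controls the pressure where the gap is wide. Where it is narrow, the pressure
pushes the shaft inwards, and so it is controlled by Newton's law.

\begin{lem}\label{press}
Assume (H1)--(H3). For every $\delta>0$, any weak solution satisfies, a.e. in
time,
\begin{align}
&\int_{\{h\ge\delta\}}p\le C_\delta\big(p_s+\cD^{1/2}\big),\label{wide}\\
&(p,b-h)=q\cdot f+2K-\frac d{dt}(Mq\cdot\dot q),\label{virial}\\
&\frac{b_0}2P\le(p,b-h)+C\big(p_s+\cD^{1/2}\big).\label{narrow}
\end{align}
The constants depend neither on the solution nor on time.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{poinc}
\int_{\{h_q\ge\delta\}}|\psi|\le
C_\delta\Big(\int_\Omega h_q^3|\nabla\psi|^2\Big)^{1/2},
\qquad\forall q\in\cO,\quad\forall\psi\in V .
\end{equation}
Otherwise there are $q_k\to\bar q\in\overline\cO$ and $\psi_k\in V$ for which
the left-hand side equals $1$ and the integral on the right tends to $0$. Then
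$\nabla\psi_k\to0$ in $L^2$ on the compact subsets of
$\mathcal U:=\{x\in\overline\Omega:h_{\bar q}(x)>0\}$. Let $\mathcal U'$ be the
set of points of $\mathcal U$ near which $\psi_k\to0$ in $L^2$. It is open in
$\mathcal U$. By the Poincar\'e inequalities on discs and half-discs, it is
also closed in $\mathcal U$ and it contains $\mathcal U\cap\partial\Omega$.
Hence $\mathcal U'=\mathcal U$, by (H3). For large $k$ the sets
$\{h_{q_k}\ge\delta\}$ lie in a fixed compact subset of $\mathcal U$, and we
reach a contradiction.

Inequality \eqref{wide} follows from \eqref{poinc} with $\psi=p-\bar p$. Since
$b-h=q\cdot n$, we obtain \eqref{virial} by multiplying \eqref{s4} by $q$.
Finally, $b-h$ is bounded, and $b-h\ge b_0/2$ on $\{h<b_0/2\}$. Thus
\eqref{narrow} follows from \eqref{wide} with $\delta=b_0/2$.
\end{proof}

\begin{thm}\label{nocontact}
Assume (H1)--(H3) and suppose that $T_*<\infty$. Then $q(t)$ and $\dot q(t)$
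converge as $t\to T_*$, and the limit $q_*$ of $q(t)$ lies on $\partial\cO$.
Denote the contact set by
\begin{equation*}
\Sigma:=\{x\in\overline\Omega:h_{q_*}(x)=0\}\neq\emptyset .
\end{equation*}
Let $I\subset(0,\ell)$ be an open interval such that
$1/\theta(t_0)\in L^1_{loc}(\T\times I)$ for some $t_0\in[0,T_*)$. Then $\Sigma$
does not meet $\T\times I$. In particular, if
$1/\theta_0\in L^1_{loc}(\Omega)$, then $\Sigma\subset\partial\Omega$.
\end{thm}

\begin{proof}
From \eqref{virial} and \eqref{narrow} we deduce, for $t<T_*$,
\begin{equation*}
\int_0^tP\le C\Big(1+K(t)^{1/2}+\int_0^t\big(K+\cD^{1/2}\big)\Big).
\end{equation*}
We insert this bound into \eqref{EE} and absorb the two square roots by Young's
inequality. Gronwall's lemma then gives
\begin{equation}\label{apriori}
\sup_{[0,T_*)}K+\int_0^{T_*}(\cD+P)<\infty .
\end{equation}
By \eqref{s4}, $\ddot q$ is integrable. So $q$ and $\dot q$ have limits, and
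$d(q_*)=0$ by Theorem \ref{wp}.

Let now $0\le\zeta\in C^2_c(I)$, regarded as a function of $x_2$. We use
\eqref{S} on $[t_0,t]$ with $G(r)=1/(r+\kappa)$ and let $\kappa\to0$. The gap is
bounded away from zero on $[t_0,t]$, so that monotone convergence yields
\begin{equation*}
\int_\Omega\frac\zeta{s(t)}\le\int_\Omega\frac\zeta{s(t_0)}
+\int_{t_0}^t\big(\nabla p,h\nabla\zeta-2\zeta\nabla h\big).
\end{equation*}
The field $h\nabla\zeta-2\zeta\nabla h$ has compact support. By (H3), its
divergence is bounded independently of $q\in\cO$. We integrate by parts and
recall that $p\ge0$ and $s\le h$. This gives
\begin{equation}\label{entropy}
\int_\Omega\frac\zeta{h(t)}\le\int_\Omega\frac\zeta{s(t_0)}+C_\zeta\int_{t_0}^tP .
\end{equation}
On account of \eqref{apriori} and Fatou's lemma, $1/h_{q_*}$ is locally
integrable in $\T\times I$. Suppose that $x_*\in\Sigma\cap(\T\times I)$. Then
$x_*$ is an interior minimum point of $h_{q_*}\in W^{2,\infty}(\Omega)$, whence
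$h_{q_*}(x)\le C|x-x_*|^2$. This is impossible, because $|x-x_*|^{-2}$ is not
locally integrable in two dimensions.
\end{proof}

\subsection{Global existence (aligned shaft)}

A positive supply pressure creates a wet ring at once. To see this we
integrate the pressure in time, as is customary for Hele-Shaw flows (cf.
\cite{EJ}).

\begin{lem}\label{flood}
Let $p_s>0$ and let $[s,p]$ be a film for a gap $h$ on $[0,t_0]$, with $t_0>0$.
Let $\sigma$ be the minimum of $h$ on $\overline\Omega\times[0,t_0]$. Then
$s(t_0)\ge\sigma$ a.e. in $\T\times(\ell',\ell)$, for some $\ell'<\ell$.
\end{lem}

\begin{proof}
We take $U=0$ and $G(r):=((\sigma-r)^+)^3$, so that $G'(h)=0$. Since $\zeta$ is
arbitrary in \eqref{S}, for each $\tau\le t_0$ we have
$G(s(t_0))\le G(s(\tau))$ a.e. Hence $s(\tau)<\sigma\le h(\tau)$ a.e. in
$E:=\{s(t_0)<\sigma\}$. It follows that $p=0$ a.e. in $E\times(0,t_0)$.

Put $a:=h^3$, $A(t):=-\dv(a(t)\nabla\,\cdot\,)$ and
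$u(t):=\int_0^t(p-\bar p)$. Integrating the equation of the film in time, we
obtain the Volterra equation
\begin{equation*}
u(t)=A(t)^{-1}\Big(s_0-s(t)+\dv\int_0^t\big(a\nabla\bar p-a_t\nabla u\big)\Big).
\end{equation*}
The coefficient $a$ is Lipschitz and bounded away from zero. By the $L^p$ theory
for the Dirichlet problem (see \cite{Si}), $A(t)^{-1}$ is bounded from
$W^{-1,4}(\Omega)$ to $W^{1,4}_0(\Omega)$, uniformly in $t$. Therefore the
Picard iterates which start from $0$ converge in $W^{1,4}_0(\Omega)$, uniformly
in $t$. Their limit is $u$, since the equation has only one solution in
$C([0,t_0];V)$. Thus
\begin{equation*}
\int_0^{t_0}p=u(t_0)+t_0\bar p\in C(\overline\Omega).
\end{equation*}
This function equals $t_0p_s>0$ on $\{x_2=\ell\}$ and vanishes a.e. in $E$. The
claim follows.
\end{proof}

\begin{thm}\label{global}
Assume (H1)--(H3). Then $T_*=\infty$ in each of the following cases.
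\begin{itemize}
\item[(i)] The shaft is aligned, $p_s>0$ and $\theta_0$ is arbitrary.
\item[(ii)] The shaft is aligned and $1/\theta_0$ is integrable on some ring
$\T\times I$.
\item[(iii)] $1/\theta_0\in L^1_{loc}(\Omega)$ and, for each $q\in\partial\cO$,
the function $h_q$ has a zero in $\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $T_*<\infty$. If the shaft is aligned, then $\Sigma$ contains a
whole axial segment, and so it meets every ring. This contradicts Theorem
\ref{nocontact}, directly in case (ii) and through Lemma \ref{flood} in case
(i). In case (iii) the inclusion $\Sigma\subset\partial\Omega$ is violated.
\end{proof}

\begin{rem}
Case (iii) covers crowned profiles, where $n=e$, $b=b_1(x_1)+b_2(x_2)$ and $b_2$
is convex with an interior minimum. Some oil is obviously needed. Indeed, if
$p_s=0$ and $\theta_0=0$, then $s=p=0$ and the shaft moves freely until it
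touches the bearing.
\end{rem}

\subsection{Edge contact (misaligned shaft)}

We now show that the edges cannot be included in Theorem \ref{nocontact}. As for
the rough bodies considered in \cite{GVH}, the point is that the oil can leave
the closing gap with finite dissipation.

\begin{thm}\label{edge}
Assume (H2) and let the gap be given by \eqref{mis}. Let $q_0=0$ and
$v_0=(\Lambda\omega,0)$, where $\omega\in\R^2$ is a unit vector. There is
$\Lambda_0>0$, independent of $\theta_0$, such that $T_*<2/\Lambda$ for all
$\Lambda\ge\Lambda_0$. The contact set is a single point of $\{x_2=0\}$, and the
impact speed $\lim_{t\to T_*}q^0\cdot\dot q^0$ is at least $\Lambda/2$.
\end{thm}

\begin{proof}
Let $q^0=|q^0|(\cos\alpha,\sin\alpha)$, with $|q^0|<1$, and let
$|q^\ell|\le1/2$. Then $1-q^0\cdot e\ge\frac12(1-\cos(x_1-\alpha))$ and
$1-q^\ell\cdot e\ge\frac12$. Consequently,
$h_q\ge c((x_1-\alpha)^2+x_2)$ for $|x_1-\alpha|\le\pi$, and
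\begin{equation*}
\int_\Omega\frac{x_2^2}{h_q^3}\le C\int_0^\ell x_2^{-1/2}\,dx_2\le C .
\end{equation*}
As long as $|q^\ell|\le1/2$, we thus have
\begin{equation}\label{edgeP}
P=2\pi\ell p_s-\int_\Omega x_2\,\partial_2p\le C\big(1+\cD^{1/2}\big).
\end{equation}

Take $\Lambda\ge2$. Let $t_1$ be the supremum of the times
$t<\min\{T_*,2/\Lambda\}$ such that $|q^\ell|\le1/2$ on $[0,t]$. From now on, $C$
is independent of $\Lambda$ and $\theta_0$. By \eqref{EE} with $T=1$ and by
\eqref{edgeP}, we have $K(t)+\int_0^t\cD\le C\Lambda^2$ for $t<t_1$. Since
$t_1\le2/\Lambda$, the Cauchy--Schwarz inequality gives
$\int_0^{t_1}(P+|f|)\le C\Lambda^{1/2}$. Hence \eqref{s4} yields
\begin{equation}\label{flight}
|\dot q(t)-v_0|\le C\Lambda^{1/2},\qquad |q(t)-tv_0|\le C\Lambda^{-1/2},
\qquad t<t_1 .
\end{equation}
For large $\Lambda$ we get $|q^\ell|\le1/4$, so that
$t_1=\min\{T_*,2/\Lambda\}$. On the other hand, $|q^0|<1$ forces
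$\Lambda t_1\le1+C\Lambda^{-1/2}<2$. Therefore $T_*=t_1<2/\Lambda$.

At time $T_*$ we must have $|q^0|=1$, and $\Sigma$ reduces to one point of
$\{x_2=0\}$. Finally, \eqref{flight} gives $\Lambda T_*=1+O(\Lambda^{-1/2})$ and
$q^0\cdot\dot q^0=\Lambda^2t+O(\Lambda^{1/2})$. This proves the last assertion.
\end{proof}

\section{Longtime behavior (unloaded plain bearing)}\label{sec5}

In the setting of Theorem \ref{global} one may ask whether $d(q(t))$ stays away
from zero for all times. The answer is negative even without a load. We write
$(q_1,q_2)^\perp:=(-q_2,q_1)$ and, for $M=mI$, we introduce the energy in the
rotating frame,
\begin{equation*}
\cJ:=\frac m2|\dot q-Uq^\perp|^2-\frac m2U^2|q|^2
=\frac m2|\dot q|^2-mUL,\qquad L:=q^\perp\cdot\dot q .
\end{equation*}

\begin{thm}\label{whirl}
Consider the plain bearing with $M=mI$, $f=0$, $p_s=0$ and
$1/\theta_0\in L^1_{loc}(\Omega)$. There is $c>0$ such that
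\begin{equation}\label{rate}
d(q(t))=1-|q(t)|\ge c(1+t)^{-2},\qquad\forall t\ge0 .
\end{equation}
If $\cJ(0)<0$, then $d(q(t))\to0$ as $t\to\infty$.
\end{thm}

\begin{rem}
If $U\ne0$, the condition $\cJ(0)<0$ defines an open set of initial positions
and velocities which accumulates at the centered equilibrium. It suffices to
take $q_0\neq0$ small and $v_0=Uq_0^\perp$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{whirl}]
\emph{Step 1.} The solution is global by Theorem \ref{global}. Here
$D_th=-(\dot q-Uq^\perp)\cdot e$, and \eqref{s4} gives $(p,D_th)=\cJ'$. Thus
\eqref{E} becomes
\begin{equation*}
\cJ(t)+\int_\tau^t\cD\le\cJ(\tau),\qquad0\le\tau\le t .
\end{equation*}
Since $|q|<1$, it follows that $\dot q$ is bounded, that $\cJ$ has a finite limit
and that $\cD\in L^1(0,\infty)$. Then \eqref{virial} and \eqref{narrow} imply
\begin{equation}\label{Plin}
\int_\tau^tP\le C(1+t-\tau).
\end{equation}
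As $\int_\T h^{-1}dx_1=2\pi(1-|q|^2)^{-1/2}$, estimate \eqref{rate} is a
consequence of \eqref{entropy} and \eqref{Plin}.

\emph{Step 2.} Let $\cJ(0)<0$. Then $m|U||\dot q|\ge-\cJ(0)$, so $|\dot q|$ is
bounded away from zero. By \eqref{virial} we have
$P\ge m|\dot q|^2-m(q\cdot\dot q)'$. Hence there is $T>0$ such that
$\int_t^{t+T}P\ge1$ for all $t$. If $d(q)\ge\delta$ on $[t,t+T]$, then
\eqref{wide} gives $1\le C_\delta(T\int_t^\infty\cD)^{1/2}$, which fails for large
$t$. Therefore
\begin{equation*}
\eta(t):=\min_{[t,t+T]}d(q)\to0\qquad\text{as }t\to\infty .
\end{equation*}

\emph{Step 3.} For $t\ge1$ set $I_t:=[t-1,t+T+1]$. We have
$(q^\perp\cdot e)^2\le1-(q\cdot e)^2\le2h$. Using \eqref{wide} again we find, for
any $\delta>0$,
\begin{equation*}
m|L'|=|(p,q^\perp\cdot e)|\le\sqrt{2\delta}\,P+C_\delta\cD^{1/2}.
\end{equation*}
In view of \eqref{Plin}, the oscillation of $L$ on $I_t$ tends to zero. Since
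$\cJ$ converges, the same holds for $|\dot q|^2$, and hence for
\begin{equation*}
\Phi:=|\dot q|^2-L^2=(1-|q|^2)|\dot q|^2+(q\cdot\dot q)^2 .
\end{equation*}

Let $t'\in[t,t+T]$ be such that $d(q(t'))=\eta(t)=:\eta$. There is a time $t''$
with $|t''-t'|\le\sqrt\eta$ at which $|q\cdot\dot q|<\sqrt\eta$. Otherwise
$q\cdot\dot q$ would have a constant sign on that interval, and at one of its
endpoints we would have $|q|^2\ge|q(t')|^2+2\eta\ge1$. Now $t''\in I_t$ and
$\Phi(t'')\le C\sqrt\eta$. We conclude that $\Phi(t)\to0$. Since $|\dot q|$ is
bounded away from zero, this means that $|q(t)|\to1$.
\end{proof}

\section{Conclusions}

The Elrod--Adams model coupled with Newton's law is well posed up to the first
contact, for Lipschitz geometries and any finite number of degrees of freedom.
For $W^{2,\infty}$ geometries without sealed pockets, cavitation does not allow
contact inside a wet ring. This gives global solutions for an aligned shaft,
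whereas a shaft which can tilt may strike an edge with positive speed. Even an
aligned shaft need not keep a uniform distance from the bearing. We have only
treated circumferential feeding. Axial grooves, discontinuous profiles and the
continuation of the motion after an edge impact are not covered by our results.

\end{document}
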